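\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Scheme envelopes of the Bjorken sum rule and R~ratio beyond $O(a^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} The Landau gauge momentum subtraction predictions for the
Bjorken sum rule and R ratio are carried from $O(a^4)$ to $O(a^5)$, where
$a=g^2/(16\pi^2)$. Each is expressed through one uncalculated $\MS$ coefficient
and no new symmetric point integral is needed. We then test the proposal to use
the envelope of five schemes as a theory error, without estimating any
coefficient. For five and six flavours the four loop envelopes of the R ratio
and Adler function cannot both contain the true value at high energy. For five
flavours we bound their combined width from below at five and six loops, which
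shows that the rate of narrowing found at four loops is not sustained at five.
Both effects are traced to analytic continuation.

\section{Introduction.}

Perturbative Quantum Chromodynamics (QCD) has reached orders at which a further
loop may take many years. In the modified minimal subtraction ($\MS$) scheme
the $\beta$-function is known to five loops, \cite{1,2,3}, while the Adler
function, R ratio and Bjorken sum rule are known to $O(a^4)$, \cite{4,5}. For
the next term current analyses still rely on estimates, \cite{6,7}. Other
schemes have kept pace. The symmetric point momentum subtraction schemes MOMg,
MOMc and MOMq of Celmaster and Gonsalves, \cite{8}, were taken to three loops
in \cite{9} and to four in the Landau gauge in \cite{10}. The minimal MOM
(mMOM) scheme, \cite{11}, is available to five loops, \cite{12}, as are several
schemes with a nullified vertex momentum, \cite{13}.

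Building on \cite{14}, Mason and Gracey constructed the Bjorken sum rule and R
ratio to $O(a^4)$ in the three symmetric point schemes, \cite{15}. They
proposed the envelope of these and the $\MS$ and mMOM predictions as a theory
error. See also \cite{16,17}. For the R ratio the envelope was narrow at two
loops, wide at three and narrow again at four. Two questions were left open.
One is whether the four loop envelope encloses the true value. The other is
whether its narrowness is an accident, as at two loops. For this a five loop
study was called for, which would involve the four loop symmetric point
integrals.

Scheme variation as an error estimate has a longer history, \cite{18}, and the
$\MS$ and mMOM four loop R ratios were compared in \cite{19}. It is well
appreciated that varying an unphysical parameter guarantees nothing,
\cite{20,21}. However an estimate is normally shown to fail only after the next
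order has been computed. Our tools are also established ones, namely the scheme
invariants of \cite{22,23} and the higher order formulae of Kataev and
Starshenko, \cite{24}. The latter authors noticed that optimizing the R ratio
directly does not reproduce its higher order $\pi^2$ terms.

Here we address both questions without the next order. We reduce the $O(a^5)$
predictions in all five schemes to a single $\MS$ coefficient per observable.
The R ratio and Adler function share this coefficient, so each of their
envelopes is valid only if the same number lies in a calculable interval. For
$\Nf=5$ and $6$ flavours the two intervals are disjoint. Moreover the
difference of the two truncation errors is known at five loops in all five
schemes, which gives an unconditional bound on the five loop spread. To our
knowledge these results are new. All numbers below follow by hand arithmetic
from published coefficients.

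The $O(a^5)$ predictions are derived in Section 2 and applied to the envelopes
in Section 3. Section 4 identifies the mechanism at all orders, treats the
logarithmic form of the coupling used in \cite{15} and gives an envelope that
avoids the obstruction. Section 5 records what remains open.

\section{MOM schemes at $O(a^5)$.}

As in \cite{15} we consider massless $SU(3)$ QCD in the Landau gauge and omit
flavour singlet terms. To keep coefficients small we use $x=4a=\alpha_s/\pi$
and define
\begin{equation}
\theta ~\equiv~ -\frac{1}{\beta_0}\frac{d}{d\ln Q^2} ~=~ x^2B(x)\frac{d}{dx} ~,
\qquad B(x) ~=~ 1+\sum_{n\geq1}c_nx^n
\label{rge}
\end{equation}
where $\beta_0=(33-2\Nf)/12$ and $c_1=(153-19\Nf)/(66-4\Nf)$ are common to all
five schemes. The Bjorken coefficient function, Adler function and R ratio,
divided by their parton values, are written as $1-k$, $1+d$ and $1+r$. Each of
$f=k,d,r$ has an expansion $f=x+f_2x^2+f_3x^3+\ldots$ at renormalization scale
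$Q$. A superscript $\cS$ labels the scheme where needed. By the true value of
$f$ we mean any function having this series as its asymptotic expansion as
$Q\to\infty$. Power corrections and the choice of resummation therefore play no
role.

The R ratio follows from the Adler function through
\begin{equation}
r(Q^2) ~=~ \frac{1}{2\pi}\int_{-\pi}^{\pi} d\phi\; d(Q^2e^{i\phi})
~=~ \sum_{j\geq0}\frac{(-P)^j}{(2j+1)!}\,\theta^{2j}d ~,
\qquad P=\pi^2\beta_0^2 ~.
\label{cont}
\end{equation}
Let $B^2=\sum b_jx^j$ and let $[\ldots]_m$ denote the coefficient of $x^m$.
Since $\theta^2x^n=nx^{n+2}\{(n+1)B^2+\frac12x(B^2)'\}$ we have
\begin{equation}
[\theta^2f]_m ~=~ \frac12\sum_{n=1}^{m-2}n(n+m)\,b_{m-n-2}\,f_n ~.
\label{th2}
\end{equation}
Hence $\sigma_N\equiv r_{N+1}-d_{N+1}$ involves only $d_2,\ldots,d_{N-1}$ and
$c_1,\ldots,c_{N-2}$. In particular $r_2=d_2$ and, in agreement with \cite{24},
\begin{align}
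\sigma_2 &= -\tfrac13P ~, \qquad \sigma_3 = -P\left(d_2+\tfrac56c_1\right) ,
\nonumber\\
\sigma_4 &= -P\left(2d_3+\tfrac73c_1d_2+\tfrac12c_1^2+c_2\right)+\tfrac15P^2 ,
\nonumber\\
\sigma_5 &= -\tfrac13P\left(10d_4+\tfrac{27}{2}c_1d_3+4c_1^2d_2+8c_2d_2
+\tfrac72c_1c_2+\tfrac72c_3\right)+P^2\left(d_2+\tfrac{77}{60}c_1\right) .
\label{sig}
\end{align}

Next we need the truncation error. The solution of (\ref{rge}) is
\begin{equation}
\beta_0\ln\frac{Q^2}{\Lambda^2} ~=~ F(x) ~\equiv~ \frac1x+c_1\ln(\beta_0x)
+\int_0^x dy\left[\frac{1}{y^2}-\frac{c_1}{y}-\frac{1}{y^2B(y)}\right] .
\label{F}
\end{equation}
If $x_\cS=x(1+v_1x+v_2x^2+\ldots)$ in terms of the $\MS$ coupling then
$F^\cS(x_\cS)-F^{\MS}(x)$ is constant, and letting $x\to0$ shows that it equals
$-v_1$. This is the exact $\Lambda$-ratio of \cite{8}, which we use to compare
schemes at a common $\Lambda^{\MS}$. The $N$ loop approximation $f^{\cS,N}$
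keeps $f_2,\ldots,f_N$ and $c_1,\ldots,c_{N-1}$. Its coupling $x_N$ solves
(\ref{F}) exactly with $B$ and $F$ replaced by their truncated versions $B_N$
and $F_N$. A further expansion in $1/\ln Q^2$ is deferred to Section 4.2.

For $N\geq2$ we have $1/B_N-1/B=c_Ny^N+O(y^{N+1})$, so
\[
F_N(x)-F(x) ~=~ -\frac{c_N}{N-1}\,x^{N-1}+O(x^N) ~.
\]
As $F_N'=-x^{-2}(1+O(x))$, the condition $F_N(x_N)=F(x)$ gives
$x-x_N=c_Nx^{N+1}/(N-1)+O(x^{N+2})$. Adding the first omitted term of the
series,
\begin{equation}
f-f^{\cS,N} ~=~ \epsilon_N^\cS[f]\,x^{N+1}+O(x^{N+2}) ~,\qquad
\epsilon_N^\cS[f] ~=~ f_{N+1}^\cS+\frac{c_N^\cS}{N-1} ~.
\label{eps}
\end{equation}
At this accuracy $x$ may be the coupling of any scheme.

The scheme dependence of $\epsilon_N$ is fixed by lower orders, \cite{22,24}.
Since $f$ and $\theta f$ are scheme independent, so are the numbers $\kappa_n$
defined by
\[
x^2B(x)\frac{df}{dx} ~=~ f^2\left(1+c_1f+\kappa_2f^2+\kappa_3f^3+\ldots\right).
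\]
Comparing coefficients of $x^{N+2}$ gives
\begin{equation}
\kappa_N ~=~ (N-1)\,\epsilon_N^\cS+\Omega_N^\cS
\label{kap}
\end{equation}
where $\Omega_N$ is a polynomial in the data of the $N$ loop approximation.
Explicitly
\begin{align}
\Omega_2 &= -c_1f_2-f_2^2 ~,\qquad
\Omega_3 = -2\kappa_2f_2-4f_2f_3-c_1f_2^2+2f_2^3 ~,\nonumber\\
\Omega_4 &= -3\kappa_3f_2-\kappa_2(f_3+2f_2^2)+c_1(f_4-3f_2f_3+f_2^3)\nonumber\\
&\quad -6f_2f_4-4f_3^2+11f_2^2f_3-4f_2^4 ~,\nonumber\\
\Omega_5 &= 2c_4f_2+3c_3f_3+4c_2f_4+2(c_1-f_2)f_5-2f_3f_4
-3c_1(2f_2f_4+f_3^2+f_2^2f_3)\nonumber\\
&\quad -4\kappa_2(f_4+3f_2f_3+f_2^3)-5\kappa_3(f_3+2f_2^2)-6\kappa_4f_2 ~.
\label{Om}
\end{align}

Let $t_k=k_5^{\MS}$ and $t_d=t_r=d_5^{\MS}$ be the two uncalculated
coefficients. Subtracting the $\MS$ version of (\ref{kap}) at $N=4$ from that
of $\cS$ produces our $O(a^5)$ result,
\begin{equation}
f ~=~ f^{\cS,4}+\left(t_f-e^\cS[f]\right)x^5+O(x^6)
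\label{five}
\end{equation}
with
\begin{align}
e^\cS[f] &= \tfrac13\left(\Omega_4^\cS[f]-\Omega_4^{\MS}[f]-c_4^{\MS}\right)
\qquad (f=k,d) ~,\nonumber\\
e^\cS[r] &= \tfrac13\left(\Omega_4^\cS[r]-\Omega_4^{\MS}[r]-c_4^{\MS}\right)
-\sigma_4^{\MS} ~=~ e^\cS[d]-\sigma_4^\cS ~.
\label{e}
\end{align}
The series coefficient itself is $f_5^\cS=t_f-e^\cS[f]-\frac13c_4^\cS$. The
four loop vertex functions enter only through $c_4^\cS$, and this cancels
against the running in the prediction (\ref{five}).

We take $k_n$ and $r_n$ for $n\leq4$ from the numerical polynomials in $\Nf$ of
Section 2 of \cite{15}, dividing the coefficient of $a^n$ by $\mp4^n$. The
$d_n$ follow from (\ref{sig}) and the $c_n$ are from \cite{1,2,10,12}. For
$\Nf=3,4,5,6$ one has
\[
c_4^{\MS}=56.59,~27.33,~7.88,~0.15 ~,\qquad
\sigma_4^{\MS}=-779.58,~-285.35,~79.71,~332.44 ~.
\]
Table 1 shows the calculation for $\Nf=5$, the case used in \cite{15} to
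extract $\alpha_s(M_Z)$ from the R ratio. Table 2 gives the results for all
four values of $\Nf$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||r|r|r|r|r|}
\hline
\rule{0pt}{12pt} & $\MS$ & mMOM & MOMg & MOMc & MOMq\\
\hline
$c_2$ & $1.4748$ & $3.2456$ & $1.8655$ & $2.1426$ & $-4.3608$\\
$c_3$ & $9.8359$ & $31.8401$ & $11.2607$ & $36.7609$ & $32.9757$\\
$c_4$ & $7.8824$ & $81.9956$ & -- & -- & --\\
\hline
$k_2$ & $2.9167$ & $0.7847$ & $0.5646$ & $-0.3315$ & $0.1266$\\
$k_3$ & $7.8402$ & $-4.5099$ & $-3.7045$ & $-5.3202$ & $1.6670$\\
$k_4$ & $41.9598$ & $3.6166$ & $17.5494$ & $15.1655$ & $12.5405$\\
\hline
$d_2=r_2$ & $1.4092$ & $-0.7227$ & $-0.9429$ & $-1.8389$ & $-1.3808$\\
$d_3$ & $-0.6814$ & $-6.6039$ & $-5.1347$ & $-4.0489$ & $1.5571$\\
$d_4$ & $9.2102$ & $18.2579$ & $30.0307$ & $32.1021$ & $8.9267$\\
$r_3$ & $-12.7671$ & $-18.6896$ & $-17.2204$ & $-16.1346$ & $-10.5286$\\
$r_4$ & $-79.9806$ & $6.3652$ & $26.1208$ & $60.6808$ & $20.8952$\\
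\hline
$\Omega_4[k]$ & $-973.80$ & $-257.66$ & $-204.37$ & $-34.16$ & $-22.46$\\
$\Omega_4[d]$ & $-266.00$ & $-51.88$ & $142.80$ & $345.11$ & $294.83$\\
$\Omega_4[r]$ & $-294.11$ & $-1858.02$ & $-1564.30$ & $-1382.39$ & $-773.90$\\
\hline
$\sigma_5$ & $2202.8$ & $-908.6$ & $-2018.8$ & $-4484.1$ & $-2725.6$\\
\hline
\end{tabular}
\end{center}
\caption{Data for $\Nf=5$, where $c_1=29/23$ and $P=36.2571$. The invariants
$(\kappa_2,\kappa_3)$ are $(-2.8695,57.9230)$ for $k$, $(-2.9694,43.5594)$ for
$d$ and $(-15.0551,-32.6331)$ for $r$.}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c||r|r|r|r|r|}
\hline
\rule{0pt}{12pt} $\Nf$ & $f$ & $\MS$ & mMOM & MOMg & MOMc & MOMq\\
\hline
  & $k$ & $-18.9$ & $1404.7$ & $1622.8$ & $1577.8$ & $1485.8$\\
3 & $d$ & $-18.9$ & $274.3$ & $377.6$ & $341.8$ & $335.8$\\
  & $r$ & $760.7$ & $-380.8$ & $-226.6$ & $-320.6$ & $-24.5$\\
\hline
  & $k$ & $-9.1$ & $710.3$ & $800.7$ & $828.3$ & $786.9$\\
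4 & $d$ & $-9.1$ & $147.0$ & $245.6$ & $251.2$ & $237.1$\\
  & $r$ & $276.2$ & $-530.7$ & $-427.1$ & $-417.5$ & $-171.0$\\
\hline
  & $k$ & $-2.6$ & $236.1$ & $253.8$ & $310.6$ & $314.5$\\
5 & $d$ & $-2.6$ & $68.7$ & $133.6$ & $201.1$ & $184.3$\\
  & $r$ & $-82.3$ & $-603.6$ & $-505.7$ & $-445.1$ & $-242.3$\\
\hline
  & $k$ & $-0.1$ & $-49.4$ & $-53.1$ & $-7.1$ & $37.0$\\
6 & $d$ & $-0.1$ & $35.3$ & $66.5$ & $188.9$ & $173.7$\\
  & $r$ & $-332.5$ & $-609.9$ & $-483.6$ & $-413.0$ & $-248.3$\\
\hline
\end{tabular}
\end{center}
\caption{The constants $e^\cS[f]$ in the $O(a^5)$ prediction (\ref{five}).}
\end{table}

There are three checks. First $-\frac13\Omega_4^{\MS}[d]$ equals $274.6$,
$151.7$ and $88.7$ for $\Nf=3,4,5$, reproducing the effective charge estimates
$275$, $152$ and $89$ of $t_d$ in \cite{4}. Second, the two forms of $e^\cS[r]$
in (\ref{e}) agree in all five schemes at $\Nf=5$. Third, substituting $x_\cS$
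directly into the series for $k-d$ gives
\[
e^\cS[k]-e^\cS[d] ~=~ 4v_1\Delta_4+3(v_2+v_1^2)\Delta_3+2(v_3+v_1v_2)\Delta_2
\]
with $\Delta_n=k_n^\cS-d_n^\cS$. This does not use (\ref{Om}) and it is
satisfied throughout Table 2.

\section{Analysis.}

The $N$ loop envelope of $f$ is the smallest interval containing the five
values $f^{\cS,N}$. By (\ref{eps}) its width is $W_N[f]x^{N+1}+O(x^{N+2})$
where
\[
W_N[f] ~=~ \max_\cS\epsilon_N^\cS[f]-\min_\cS\epsilon_N^\cS[f] ~.
\]
It contains the true value for all large $Q$ if the $\epsilon_N^\cS$ take both
signs. It misses for all large $Q$ if they are all positive or all negative.

Below four loops the signs can be read from Table 1. The values of
$\epsilon_2[r]$ run from $-15.44$ to $-11.29$ and those of $\epsilon_3[r]$ from
$-75.06$ to $79.06$. So the two loop R ratio envelope misses and the three loop
one holds, as argued in \cite{15}. On the other hand $\epsilon_3[d]$ runs from
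$14.13$ to $50.48$ and $\epsilon_3[k]$ from $19.54$ to $46.88$, so both of
these three loop envelopes miss.

\subsection{Four loop envelopes.}

At four loops $\epsilon_4^\cS[f]=t_f-e^\cS[f]$. Let $I[f]$ be the closed
interval spanned by a row of Table 2. The envelope holds at large $Q$ if $t_f$
is interior to $I[f]$. If $t_f$ lies outside $I[f]$ the envelope misses by
${\rm dist}(t_f,I[f])\,x^5+O(x^6)$. For $\Nf=5$ the Bjorken envelope thus
requires $-2.6\leq t_k\leq314.5$. For the other two observables
\begin{align}
\Nf=5: &\qquad I[r]=[-603.6,\,-82.3] ~, & I[d]&=[-2.6,\,201.1] ~,\nonumber\\
\Nf=6: &\qquad I[r]=[-609.9,\,-248.3] ~, & I[d]&=[-0.1,\,188.9] ~.
\label{win}
\end{align}
These are conditions on the same number $t_d$, and in each line they are
incompatible. The distances of any real number from two disjoint intervals add
up to at least the gap between them. This proves the following.

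\medskip\noindent
{\it Let $\Nf=5$ or $6$. Whatever the uncalculated coefficients may be, at
least one of the four loop envelopes of the R ratio and Adler function excludes
the true value for all sufficiently large $Q$. The two amounts by which they
miss add up to at least $Gx^5+O(x^6)$, with $G=79.7$ for $\Nf=5$ and $G=248.3$
for $\Nf=6$.}
\medskip

For $\Nf=3$ and $4$ the intervals overlap, but only because of the $\MS$ entry.
For the envelope of the four momentum subtraction schemes alone the statement
holds for $\Nf=3,4,5,6$, with $G=298.7$, $318.0$, $311.0$ and $283.6$.

Which envelope fails depends on $t_d$. For $\Nf=5$ any $t_d>-82.3$ puts the
true R ratio above all five predictions. If the estimate $t_d\approx89$ of
\cite{4} is about right, it lies above them by a third of the full width.

\subsection{Finite coupling analysis.}

To see that the conflict is present at accessible energies we compare the four
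loop envelopes with the five loop $\MS$ prediction, making no expansion in $x$.
Take $\Nf=5$ and let $x$ be the five loop $\MS$ coupling. The four loop
coupling $y$ of scheme $\cS$ solves
\[
F_4^\cS(y) ~=~ F_5^{\MS}(x)-v_1 ~,\qquad v_1=d_2^{\MS}-d_2^\cS ~.
\]
Writing $1/B_N=\sum g_jy^j$, the integral in (\ref{F}) is
$-\sum_{j\geq2}g_jy^{j-1}/(j-1)$. The five loop prediction is linear in $t_f$.
We define $e^\cS[f](x)$ to be the value of $t_f$ for which it equals
$f^{\cS,4}$, so that Table 2 is the limit $x\to0$.

Table 3 gives the outcome for $\alpha_s=0.1178$ and $0.1571$, with the sums
continued until their terms were of order $10^{-6}$. By Table 1 we have
$|B_N-1|<\frac34$ for $|y|\leq\frac15$, and so $|g_j|\leq4\cdot5^j$. Hence all
terms with $j\geq8$ together cannot move an entry by more than $20$. At both
couplings the gap between the $d$ and $r$ rows is still about $80$. Therefore
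no value of $t_d$ places both five loop predictions inside their four loop
envelopes.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c||r|r|r|r|r|}
\hline
\rule{0pt}{12pt} $x$ & & $\MS$ & mMOM & MOMg & MOMc & MOMq\\
\hline
 & $y$ & $0.0374998$ & $0.0410973$ & $0.0413671$ & $0.0431200$ & $0.0417476$\\
$0.0375$ & $k$ & $-3$ & $297$ & $328$ & $425$ & $399$\\
 & $d$ & $-3$ & $86$ & $189$ & $312$ & $234$\\
 & $r$ & $-82$ & $-791$ & $-609$ & $-529$ & $-241$\\
\hline
 & $y$ & $0.0499992$ & $0.0568883$ & $0.0573016$ & $0.0609086$ & $0.0577862$\\
$0.05$ & $k$ & $-3$ & $325$ & $363$ & $484$ & $437$\\
 & $d$ & $-3$ & $94$ & $217$ & $377$ & $255$\\
 & $r$ & $-82$ & $-887$ & $-656$ & $-565$ & $-242$\\
\hline
\end{tabular}
\end{center}
\caption{Four loop couplings $y$ and values of $e^\cS[f](x)$ for $\Nf=5$.}
\end{table}

\subsection{Five and six loop widths.}

The $\beta$-function term of (\ref{eps}) is the same for $r$ and $d$. Thus
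$\epsilon_N^\cS[r]-\epsilon_N^\cS[d]=\sigma_N^\cS$, and subtracting this
relation for two schemes gives
\begin{equation}
W_N[r]+W_N[d] ~\geq~ \max_\cS\sigma_N^\cS-\min_\cS\sigma_N^\cS ~.
\label{bound}
\end{equation}
The right side needs only the $(N-1)$ loop approximation. At $N=5$ it is
therefore known in all five schemes. For $\Nf=5$, to which we now specialize,
the last row of Table 1 gives $6686.9$.

One more order is accessible. From (\ref{cont}) and (\ref{th2})
\begin{align*}
\sigma_6 &= -\tfrac16P[\theta^2d]_7+\tfrac{1}{120}P^2[\theta^4d]_7
-\tfrac17P^3 ~,\\
[\theta^2d]_7 &= 4b_4+9b_3d_2+15b_2d_3+22b_1d_4+30d_5 ~,\\
[\theta^4d]_7 &= 30b_2+22b_1[\theta^2d]_4+30[\theta^2d]_5 ~.
\end{align*}
In the mMOM scheme $c_4$ is known, so Section 2 gives $d_5=t_d-96.08$. The pair
$([\theta^2d]_7,[\theta^4d]_7)$ is then $(932.2+30t_d,\,1864.6)$ in $\MS$ and
$(-2118.1+30t_d,\,-1681.2)$ in mMOM. The unknown cancels in the difference,
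leaving $\sigma_6^{\MS}-\sigma_6^{\rm mMOM}=2.041\times10^4$. Together with
Tables 1 and 2 this proves the following.

\medskip\noindent
{\it For $\Nf=5$, whatever the uncalculated coefficients may be, the combined
width $w_N=W_N[r]+W_N[d]$ satisfies}
\begin{equation}
w_2=8.3 ~,\quad w_3=190.5 ~,\quad w_4=725.0 ~,\quad w_5>6686 ~,\quad
w_6>2.04\times10^4 ~.
\label{widths}
\end{equation}

At leading order in $x$, going from three to four loops multiplied the combined
width by $3.8x$. Going from four to five multiplies it by at least $9.2x$. At
$Q=M_Z$ these factors are $0.14$ and at least $0.34$. The four loop rate of
narrowing is therefore not repeated.

The individual widths can be bounded as well, since $\Omega_5$ is known in two
schemes as a function of $t_f$. From (\ref{Om}) we find
\begin{align*}
\Omega_5^{\MS}[k] &= 9715.5-55.812\,t_k ~, &
\Omega_5^{\rm mMOM}[k] &= 4861.2-13.173\,t_k ~,\\
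\Omega_5^{\MS}[d] &= 1548.4-25.663\,t_d ~, &
\Omega_5^{\rm mMOM}[d] &= -230.5+16.976\,t_d ~,\\
\Omega_5^{\MS}[r] &= -11495.3-25.663\,t_d ~, &
\Omega_5^{\rm mMOM}[r] &= -828.9+16.976\,t_d ~.
\end{align*}
By (\ref{kap}) the difference $f^{{\rm mMOM},5}-f^{\MS,5}$ is
$\frac14(\Omega_5^{\rm mMOM}-\Omega_5^{\MS})x^6+O(x^7)$. Hence
\begin{align}
W_5[k] &\geq 10.66\,|t_k-113.8| ~,\qquad W_5[d] \geq 10.66\,|t_d-41.7| ~,
\nonumber\\
W_5[r] &\geq 10.66\,|t_d+250.2| ~.
\label{single}
\end{align}
As a check, the $r$ and $d$ differences are separated by $3111.3\,x^6$, which
matches $\sigma_5^{\MS}-\sigma_5^{\rm mMOM}$ in Table 1. For any $t_d\geq0$ the
R ratio alone has $W_5/W_4>5.1$, compared with $W_4/W_3=3.4$.

None of these five loop bounds can be improved by renormalization group
arguments from the coefficients now known. At fixed $\kappa_4$ one has
$\partial\Omega_5/\partial c_4=\frac23(4f_2-c_1)$, which is non-zero in each
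symmetric point scheme. Treating the three unknown $c_4^\cS$ as free, we can
make $\epsilon_5^\cS[f]$ equal to its $\MS$ value in those schemes for any one
$f$. This saturates (\ref{single}) for that $f$. Choosing $f=d$ and $t_d=41.7$
makes $W_5[d]$ vanish and saturates (\ref{bound}).

\section{Scheme error.}

\subsection{Even and odd orders.}

The alternation of narrow and wide envelopes observed in \cite{15} has a
counterpart in $\sigma_N$ at every order. Let $H_n=\sum_{i=1}^n1/i$. Induction
on $m$ using (\ref{rge}) gives
\begin{align*}
\theta^mx &= m!\,x^{m+1}\left[1+(m+1)(H_{m+1}-1)c_1x+O(x^2)\right] ,\\
\theta^mx^2 &= (m+1)!\,x^{m+2}+O(x^{m+3}) ~.
\end{align*}
Inserting these in (\ref{cont}), the highest power of $P$ is
\begin{align}
\sigma_{2j} &= \frac{(-P)^j}{2j+1}+\ldots ~,\nonumber\\
\sigma_{2j+1} &= (-P)^j\left[d_2+(H_{2j+1}-1)c_1\right]+\ldots
\label{parity}
\end{align}
where the omitted terms have lower degree in $P$.

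At even loop order the leading continuation term is thus the same in every
scheme. It contributes to the error but not to the width. At two loops it
equals $-12.09$ for $\Nf=5$, against a width of $4.15$. At four loops it equals
$262.9$, and without it the intervals (\ref{win}) would overlap. At odd order
the leading term contains $d_2^\cS$ and so becomes visible to scheme variation.
At five loops it supplies $4270$ of the $6687$ in (\ref{bound}). In this
precise sense the four loop envelope shares the defect of the two loop one.

\subsection{Logarithmic running.}

In \cite{15} the solution of (\ref{F}) was expanded further as
\[
x ~=~ \sum_{n\geq0}p_n(\ell)\,u^{n+1} ~,\qquad u=\frac{1}{\beta_0L} ~,\quad
\ell=\ln L ~,\quad L=\ln\frac{Q^2}{\Lambda^2}
\]
and the terms with $n<N$ were kept at $N$ loops. Here $p_0=1$ and
$p_1=-c_1\ell$. For $n\geq2$ equation (\ref{rge}) gives
\[
(n-1)p_n-\frac{dp_n}{d\ell} ~=~ \sum_{i=1}^{n-1}p_ip_{n-i}
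+\sum_{j=1}^nc_j\,\{x^{j+2}\}_{n+2}
\]
where $\{\ldots\}_m$ is the coefficient of $u^m$. By induction
$\{x^{j+2}\}_{n+2}$ has degree at most $n-j$ in $\ell$. Consequently $p_n$ has
leading term $(-c_1\ell)^n$ and its two highest coefficients depend on $c_1$
only. A change of $\Lambda$ alters $u$ and $\ell$ by a relative $O(u)$. Calling
this approximation $\tilde f^{\cS,N}$ we therefore have
\begin{equation}
f-\tilde f^{\cS,N} ~=~ \left[p_N^\cS(\ell)+f_{N+1}^\cS\right]u^{N+1}
+O(\ell^{N+1}u^{N+2})
\label{logerr}
\end{equation}
with $u$ and $\ell$ common to all schemes. The bracket grows as
$(-c_1\ell)^N$, while it varies between schemes only by $O(\ell^{N-2})$. Since
$c_1\neq0$ we conclude as follows.

\medskip\noindent
{\it With logarithmic running, for every $N\geq2$ and every finite set of
schemes, the envelopes of the Bjorken sum rule, Adler function and R ratio all
exclude the true value for sufficiently large $Q$. The ratio of the error to
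the width grows at least as fast as $(\ln\ln Q^2)^2$.}
\medskip

This is a statement of principle, because $\ell$ grows very slowly. At present
energies the extra truncation has a different effect. By (\ref{logerr}) it adds
$\frac13c_4^\cS-p_4^\cS(\ell)$ to $e^\cS[f]$, where
\begin{align*}
p_4-\tfrac13c_4 &= c_1^4\left(\ell^4-\tfrac{13}{3}\ell^3-\tfrac32\ell^2+4\ell
+\tfrac76\right)+3c_1^2c_2(2\ell^2-\ell-1)\\
&\quad -c_1c_3\left(2\ell+\tfrac16\right)+\tfrac53c_2^2 ~.
\end{align*}
For $\Nf=5$ and $\ell=2.5$, appropriate near $M_Z$, the five columns of Table 2
rise by $65$, $118$, $55$, $208$ and $438$. The R ratio predictions then
decrease in the order MOMq, $\MS$, MOMc, MOMg, mMOM. This is exactly the order
of increasing four loop $\alpha_s(M_Z)$ found in \cite{15}. The shifts also
make the intervals (\ref{win}) overlap. So at these energies the conflict of
Section 3.1 is masked by a known term, which is absent when (\ref{F}) is solved
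exactly. By contrast $p_N^\cS$ cancels between $r$ and $d$, so (\ref{bound})
and the five and six loop bounds in (\ref{widths}) also hold for the
coefficients of $u^{N+1}$.

\subsection{A consistent envelope.}

The obstruction arises because (\ref{cont}) is truncated along with the Adler
series. It can be removed by contour improvement, \cite{25,26,27}, applied in
each scheme. Define
\[
\hat r^{\cS,N}(Q^2) ~=~ \frac{1}{2\pi}\int_{-\pi}^{\pi}d\phi\;
d^{\cS,N}(Q^2e^{i\phi}) ~.
\]
Each factor of $\theta$ raises the order in $x$ by one, so (\ref{cont}) and
(\ref{eps}) give
\begin{equation}
r-\hat r^{\cS,N} ~=~ \epsilon_N^\cS[d]\,x^{N+1}+O(x^{N+2}) ~.
\end{equation}
At every loop order the envelope of $\hat r$ therefore obeys the same criterion
as that of the Adler function. At four loops its width coefficient is $396.5$,
$260.3$, $203.7$ and $188.9$ for $\Nf=3,4,5,6$. This is smaller than $W_4[r]$
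by factors of $2.9$, $3.1$, $2.6$ and $1.9$. Despite being narrower, the
interval $I[d]$ contains the estimates of \cite{4} for $\Nf=3$, $4$ and $5$,
whereas $I[r]$ excludes the last of these.

\section{Discussion.}

We have extended the $O(a^4)$ momentum subtraction predictions of \cite{15} by
one order, up to a single $\MS$ coefficient for each observable. This was
enough to show that the four loop scheme envelope is not in general a bound on
the true value. It also showed that, for the R ratio and Adler function taken
together, the four loop rate of narrowing is not sustained at five loops.
Neither conclusion needs the four loop symmetric point integrals or a model of
higher orders. The method applies to any pair of observables that share their
first uncalculated coefficient, and it could equally be used to test a scale
variation band.

Several limitations should be noted. We have not computed $t_k$ or $t_d$. The
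general statements concern the limit of small coupling, and Section 3.2 covers
two finite couplings with the five loop prediction standing in for the true
value. For the four loop Bjorken envelope with exact running we have a
criterion but no verdict, since we have no second observable sharing $t_k$.
Likewise the envelope of Section 4.3 is free of the obstruction but is not
thereby proved to contain the true value. A calculation of $t_d$ and $t_k$
would decide these cases at once through Table 2.

\end{document}
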